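\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rR}{\mathring{R}}
\newcommand{\euc}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}

\begin{document}

\title[Self-dual curvature and non-degeneracy]{Self-dual curvature and non-degeneracy of Einstein desingularizations in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Biquard's theorem that smoothing an $A_1$ point of a non-degenerate Poincar\'e--Einstein orbifold, at which the self-dual curvature has rank $2$, produces non-degenerate metrics. The proof works directly on the Einstein metrics, with Weitzenb\"ock formulas and the maximum principle. It also gives the asymptotics of any eigenvalue of the linearization that tends to zero.
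\end{abstract}

\maketitle

\section*{Introduction}

Let $(M_0^4,g_0)$ be an oriented asymptotically hyperbolic Einstein orbifold, with $\Ric=\Lambda g_0$ and $\Lambda=-3$, whose singular set is one point $p_0$ modelled on $\RR^4/\pm1$ (type $A_1$). An Einstein metric is called non-degenerate if the linearized Einstein operator in Bianchi gauge,
\[ P=\tfrac12\nabla^*\nabla-\rR \qquad(\text{with the sign convention } \rR g=\Ric), \]
has no $L^2$ kernel. We write $\Omega^2=\Omega_+\oplus\Omega_-$ for the splitting of $2$-forms, and $\bR_\pm=W_\pm+\Scal/12$ for the curvature operator on $\Omega_\pm$.

When $g_0$ is non-degenerate and $\det\bR_+^{g_0}(p_0)=0$, Biquard \cite{Biq13} replaces $p_0$ by a small Eguchi--Hanson space. This gives smooth asymptotically hyperbolic Einstein metrics $g_t$ which converge to $g_0$ as $t\to0$. Our aim is a simple proof of the main result of his later paper \cite{Biq17}:

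\begin{theo}\label{th:1}
If $g_0$ is non-degenerate and $\bR_+^{g_0}(p_0)$ has rank $2$, then $g_t$ is non-degenerate for all small $t>0$.
\end{theo}

From the construction of $g_t$ we retain only two rough $C^2$ properties, called (A) and (B) in Section \ref{sec:setting}. Let $\eps$ be the scale of the bubble, so that the exceptional sphere $\Sigma$ has area $\sim\pi\eps^2$. Theorem \ref{th:1} follows by taking $\lambda_\eps=0$ in the next statement.

\begin{theo}\label{th:2}
Suppose that $g_0$ is non-degenerate and that $\bR_+^{g_0}(p_0)$ has eigenvalues $0,\Lambda_2,\Lambda_3$, with $\Lambda_2\Lambda_3\neq0$. Let $(g_\eps)$ be Einstein metrics satisfying \textup{(A)} and \textup{(B)}. If, along a sequence $\eps\to0$, the operator $P_{g_\eps}$ has an $L^2$ eigenvalue $\lambda_\eps\to0$, then
\[ \eps^{-2}\lambda_\eps\longrightarrow\tfrac12\Lambda_2\Lambda_3 . \]
\end{theo}

The reason is as follows. On trace-free tensors one has the exact identity $P=d_-d^*-\bR_+$. An eigentensor with small eigenvalue concentrates on the bubble and is almost killed by $d^*$, so $-\lambda_\eps$ is essentially an average of the small eigenvalue $\mu$ of $\bR_+$. Now $\Delta\mu\approx4\Lambda_2\Lambda_3$ on the bubble, and Stokes' theorem shows that the mean of $\mu$ on $\Sigma$ is negligible. Hence the spherical means of $\mu$ have a definite sign.

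The argument in \cite{Biq17} builds approximate eigentensors from a formal expansion of the metric, corrects their gauge, extends them over $M_0$, and applies the uniform weighted estimates of \cite{Biq13}. None of these steps is needed here. There is also a difference of substance. That argument rests on the invertibility of the first order term of $P$ on the kernel of the Eguchi--Hanson space. We find that this term has a kernel (see the final remark), which is why we go to order $\eps^2$. We do not treat the partial resolutions of other singularities also discussed in \cite{Biq17}.

Several ideas come from earlier work. The use of the connection on $\Omega_+$, and the appearance of $\Lambda_2\Lambda_3$ at second order, are due to Biquard \cite{Biq16}. Our Proposition \ref{prop:mu} is a counterpart, on the exact metrics, of his wall crossing computation, but does not use it. That $\bR_+<0$ forces rigidity, non-degeneracy and stability is shown in \cite{FKS21,Fin22,Art26}, and the identity for $P$ is a form of that principle. The matrix $\bR_+(p_0)$ governs the stability of orbifold points under the Ricci flow in \cite{DO24}, and self-dual curvature along desingularizations is also studied in \cite{LO26}. The blow-up argument of Lemma \ref{lem:conc} is the usual one in gluing problems.

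Section \ref{sec:setting} describes the metrics and collects the identities. Section \ref{sec:curv} determines $\bR_+$ on the bubble, and Section \ref{sec:nondeg} proves the theorems.

\section{The metrics and the Weitzenb\"ock formulas}\label{sec:setting}

\subsection*{The Eguchi--Hanson space}
This is $Y=T^*S^2$ with the metric \cite{EH79}
\[ g_Y=\frac{dR^2}{1-R^{-4}}+R^2\big(\sigma_1^2+\sigma_2^2+(1-R^{-4})\sigma_3^2\big),\qquad R\geq1, \]
where $\sum\sigma_i^2$ is the unit round metric on $S^3/\pm1$. The zero section is $\Sigma=\{R=1\}$. Its complement is $\{R>1\}\subset\RR^4/\pm1$, and $g_Y$ differs from the Euclidean metric $\euc$ by $O(R^{-4})$, with the corresponding decay of derivatives. We use the following classical facts (for the last one see \cite[\S\,2.3]{Biq16}).
\begin{itemize}
\item $Y$ is hyperk\"ahler, so $\Omega_+$ has a parallel frame and $\bR_+=0$. The sphere $\Sigma$ is holomorphic for one of the complex structures. So parallel self-dual forms restrict to $\Sigma$ as constant multiples of its area form, not all zero.
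\item $SU_2$ acts by isometries, transitively on each level set of $R$.
\item The closed anti-self-dual $L^2$ forms are the multiples of a single form $\Omega$, with $|\Omega|=R^{-4}$.
\end{itemize}
The radial density of the volume form is $R^3dR$, and $\Delta=d^*d$ acts on radial functions by $\Delta f=-R^{-3}((R^3-R^{-1})f')'$. In particular
\begin{equation}\label{eq:radial}
\Delta R^2=-8,\qquad \Delta R^{-1/2}\geq\tfrac34R^{-5/2}.
\end{equation}

\subsection*{The desingularizations}
Take an orbifold chart $\{r\leq r_0\}$ at $p_0$, with $r_0$ small and $g_0=\euc+O(r^2)$. Extend the radius $r$ to the rest of $M_0$ as a function larger than $r_0$ and constant near infinity. The manifold $M$ is obtained by replacing the chart by $\{R\leq r_0/\eps\}\subset Y$, through the homothety $r=\eps R$. Thus $r\geq\eps$ is a smooth function on $M$. We consider complete metrics $g_\eps$ on $M$, with $\Ric=\Lambda g_\eps$, such that:
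\begin{itemize}
\item[(A)] $g_\eps\to g_0$ in $C^2$ on compact subsets of $M_0\setminus\{p_0\}$, and the curvature operator of $g_\eps$ is $\leq-\frac12$ outside a fixed compact set $K\supset\{r\leq r_0\}$;
\item[(B)] on $\{r\leq r_0\}$ one has $|\nabla^k(g_\eps-\eps^2g_Y)|\leq Cr^{1-k}$ for $k=0,1,2$, with respect to $\eps^2g_Y$.
\end{itemize}

The metrics $g_t$ have these properties, with $\eps^2$ a fixed multiple of $t$. Indeed, by their construction (\cite[\S\,14]{Biq13}, recalled in \cite[\S\S\,2--3]{Biq17}) they are sums $g_t'+u_t$ of the following kind.
\begin{itemize}
\item For $r\lesssim t^{1/4}$, the metric $g_t'$ is $\eps^2g_Y+t^2h_1+t^3h_2$, where $|h_j|_{g_Y}=O(R^{2j})$.
\item For $r\gtrsim t^{1/4}$ it is $g_0(\gamma_t)+t^2k_2$, where $k_2=O(r^{-4})$ and $g_0(\gamma_t)$ is the orbifold Einstein metric with conformal infinity $\gamma_t=\gamma_0+O(t)$. The two expressions are joined by a cut-off.
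\item The correction is $u_t=O(t^{3/2+\beta/4}r^{-\beta})$, for a weight $0<\beta<2$.
\end{itemize}
All these bounds hold with two derivatives, each costing a factor $r^{-1}$. As $r\geq\eps$, we have $u_t=O(t)$. Hence $g_t-\eps^2g_Y=O(r^2)$ on $\{r\leq r_0\}$, which is more than (B). Away from $p_0$, the difference $g_t-g_0(\gamma_t)$ tends to $0$ uniformly in $C^2$, and the curvature of $g_0(\gamma_t)$ tends to $-1$ at infinity uniformly in $t$. This gives (A). (The choice of ALE coordinates and the gluing rotation only change the identification with $M_0$ by diffeomorphisms converging to the identity on compact subsets of $M_0\setminus\{p_0\}$.)

From now on $\eps$ is small, $g=g_\eps$ and $\tilde g=\eps^{-2}g$. Constants $C$ do not depend on $\eps$, and we pass to subsequences freely. By (B), $\tilde g\to g_Y$ in $C^2_{\rm loc}(Y)$, and
\begin{equation}\label{eq:rough}
|\bR_+|\leq C/r\quad\text{on }\{r\leq r_0\}.
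\end{equation}
On any fixed compact region, $g$ has curvature $O(r^{-2})$ and injectivity radius at least $r/C$. Since $g$ is Einstein, $|\nabla^k\Rm|\leq C_kr^{-2-k}$, and the usual elliptic estimates hold on balls of radius $r/C$ with scale invariant constants. We call these the \emph{interior estimates}. They allow us to extract limits of locally bounded solutions, together with their covariant derivatives.

\subsection*{Three identities}
Since $g$ is Einstein, the curvature $F$ of the bundle $\Omega_+$ is a self-dual form, given by $-\bR_+$. We view a trace-free symmetric $2$-tensor $h\in\Omega_-\otimes\Omega_+$ as an anti-self-dual form with values in $\Omega_+$, and $\bR_+$ acts on the values. We write $d$ for the covariant exterior derivative, $d_-$ for its anti-self-dual part, and $S*T$ for a universal bilinear expression.

\begin{lemm}\label{lem:identities}
For trace-free $h$, and with $\adj$ denoting the adjugate matrix,
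\begin{align}
Ph&=d_-d^*h-\bR_+h,\label{eq:P}\\
\nabla^*\nabla\bR_+&=2\bR_+^2-2\Lambda\bR_++4\adj\bR_+.\label{eq:Derd}
\end{align}
Moreover, let $s=\nabla\bR_+$, or let $s=d^*h$ where $Ph=\lambda h$ and $|\lambda|\leq1$. Then
\begin{equation}\label{eq:oneform}
\nabla^*\nabla s=Zs+f,\qquad |Z|\leq c\,(1+|\bR_+|),
\end{equation}
where $c$ is universal and the endomorphism $Z$ is an affine function of $\bR_+$ with constant coefficients. Here $f=0$ in the first case, and $f=\nabla\bR_+*h$ in the second.
\end{lemm}

\begin{proof}
For anti-self-dual $h$, the anti-self-dual part of $(dd^*+d^*d)h$ is $2d_-d^*h$. In the Weitzenb\"ock formula, $F$ acts on the form part of $h$ by a commutator, which vanishes because $[\Omega_+,\Omega_-]=0$. So the formula is the same as for ordinary forms: $2d_-d^*=\nabla^*\nabla-2\bR_-+2\Lambda$. On $\Omega_-\otimes\Omega_+$ one has the algebraic identity $\rR=\bR_++\bR_--\Lambda$ (see for instance \cite[\S\,2]{Art26}), and \eqref{eq:P} follows.

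Equation \eqref{eq:Derd} is Derdzi\'nski's formula \cite{Der83}
\[ \nabla^*\nabla W_+=6W_+^2-2\tr(W_+^2)-2\Lambda W_+, \]
written in terms of $\bR_+=W_++\Lambda/3$. Now differentiate it. Commuting $\nabla$ with $\nabla^*\nabla$ on sections of $\End\Omega_+$ only brings in $\Ric=\Lambda g$, $F$ and $d^*F=0$. This gives \eqref{eq:oneform} for $s=\nabla\bR_+$.

Finally let $s=d^*h$. Then $d^*s=0$, because $F\wedge h=0$, and $d_-s=(\bR_++\lambda)h$ by \eqref{eq:P}. Therefore
\[ (dd^*+2d^*d_-)s=2(\bR_++\lambda)s+\nabla\bR_+*h. \]
On $1$-forms with values in $\Omega_+$, the left side is $\nabla^*\nabla s+\Lambda s+F*s$.
\end{proof}

It is essential that the large curvature $W_-$ does not appear in \eqref{eq:oneform}. This makes a maximum principle available across the bubble.

\begin{lemm}\label{lem:max}
There is $\rho_0>0$ with the following property. If $\eps<\rho\leq\rho_0$, and $s$ satisfies \eqref{eq:oneform} on $\{r\leq\rho\}$ with $|f|\leq Br^{-5/2}$, then
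\[ \sup_{r\leq\rho}r^{1/2}|s|\leq\max\Big(\sup_{r=\rho}r^{1/2}|s|,\ 2B\Big). \]
\end{lemm}

\begin{proof}
By \eqref{eq:radial} and (B), $\Delta r^{-1/2}\geq(\frac34-Cr)r^{-5/2}$. Suppose that $r^{1/2}|s|$ attains its maximum $m>0$ at an interior point. There $|s|-mr^{-1/2}$ has a maximum, so Kato's inequality and \eqref{eq:rough} give
\[ m(\tfrac34-Cr)r^{-5/2}\leq\Delta|s|\leq|\nabla^*\nabla s|\leq(Crm+B)r^{-5/2}. \]
If $\rho_0$ is small, then $m\leq2B$.
\end{proof}

\section{The self-dual curvature on the bubble}\label{sec:curv}

On the orbifold, $\nabla\bR_+$ vanishes at $p_0$ by parity. We first show that this survives desingularization.

\begin{prop}\label{prop:grad}
On $\{r\leq r_0\}$ one has $|\nabla\bR_+|\leq Cr$.
\end{prop}

\begin{proof}
Let $s=\nabla\bR_+$ and $N=\sup_{r\leq r_0}|s|/r$, and assume $N>0$. Let $\delta\leq r_0/2$; in this proof the constants do not depend on $\delta$.

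The interior estimates for \eqref{eq:oneform} give $|\nabla^ks|\leq CNr^{1-k}$ for $k\leq2$ and $r\leq\delta$. On the annulus $2\eps\leq r\leq\delta$, (B) gives $r^k|\partial^k(g-\euc)|\leq C(r+\eps^2r^{-2})$ for $k\leq2$. Let $v$ be the vector of Euclidean components of the $5$-tensor $s$, lifted to $\RR^4$. By \eqref{eq:rough} and \eqref{eq:oneform},
\[ |\Delta_\euc v|\leq CN(1+\eps^2r^{-3}). \]

The function $v$ is odd. So it has mean zero on spheres, and the first nonzero eigenvalue of $S^3$ is $3$. Where the norm $n(r)=\|v(r\,\cdot)\|_{L^2(S^3)}$ is positive, it follows that
\[ n''+\frac3rn'-\frac3{r^2}n\geq-\|(\Delta_\euc v)(r\,\cdot)\|_{L^2(S^3)} . \]
In terms of $\phi=n/r$, this gives $r\phi''+5\phi'\geq-CN(1+\eps^2r^{-3})$. Put
\[ \psi=\phi+C_1N(r-\eps^2r^{-2}). \]
The operator $r\partial_r^2+5\partial_r$ sends $r-\eps^2r^{-2}$ to $5+4\eps^2r^{-3}$. So for a large constant $C_1$ we have $r\psi''+5\psi'>0$ wherever $\phi>0$. Since $\phi\leq CN$, we also have $\psi(2\eps)\leq0$. The maximum of $\psi$ on $[2\eps,\delta]$ is therefore attained at an endpoint or at a zero of $\phi$, and $\psi\leq\phi(\delta)+C_1N\delta$.

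Now $\phi(\delta)\leq C\delta^{-4}$, because $|s|\leq Cr^{-3}$. The interior estimates turn the resulting $L^2$ bound into a pointwise one:
\begin{equation}\label{eq:neck}
|s|/r\leq C\delta^{-4}+CN(\delta+\eps^2r^{-2})\qquad(4\eps\leq r\leq r_0).
\end{equation}
(For $r\geq\delta/2$ this comes directly from $|s|\leq Cr^{-3}$.)

Let $L\geq4$. By Lemma \ref{lem:max} with $\rho=L\eps$ and $B=0$, the supremum of $|s|/r$ on $\{r\leq L\eps\}$ is at most $L^{3/2}$ times its supremum on $\{r=L\eps\}$. With \eqref{eq:neck} we obtain, for small $\eps$,
\[ N\leq CL^{3/2}\delta^{-4}+CN\big(L^{3/2}\delta+L^{-1/2}\big). \]
Choose $L$ large and then $\delta$ small, so that the last term is at most $N/2$.
\end{proof}

For fixed $\rho$, the eigenvalues of $\bR_+$ therefore oscillate by $O(\rho^2)$ on $\{r\leq\rho\}$. On $\{r=\rho\}$ they converge to those of $g_0$, by (A). So on $\{r\leq\rho\}$ they are $(0,\Lambda_2,\Lambda_3)+O(\rho)+o(1)$ as $\eps\to0$. In particular they converge to $0,\Lambda_2,\Lambda_3$ on compact subsets of $Y$.

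Since $\Lambda_2\Lambda_3\neq0$, we can fix a small $\delta\leq\min(\rho_0,r_0/2)$ such that on
\[ U=\{r\leq\delta\} \]
the operator $\bR_+$ has a simple eigenvalue $\mu$ near $0$, and two other eigenvalues $\mu_2,\mu_3$ bounded away from $0$ and from $\mu$. As $U$ is simply connected, $\mu$ has a smooth unit eigenvector $\omega$. Proposition \ref{prop:grad} and the interior estimates for \eqref{eq:oneform} give
\begin{equation}\label{eq:omega}
|\nabla^k\bR_+|+|\nabla^k\mu|+|\nabla^k\omega|\leq Cr^{2-k}\qquad(k=1,2,3).
\end{equation}
Differentiating $d\mu=\langle(\nabla\bR_+)\omega,\omega\rangle$ and using \eqref{eq:Derd}, we get
\begin{equation}\label{eq:Deltamu}
\Delta\mu=2\mu^2-2\Lambda\mu+4\mu_2\mu_3+O(r^2).
\end{equation}

\begin{prop}\label{prop:mu}
Along a subsequence, $|\mu|\leq Cr^2$ on $U$, and $\eps^{-2}\mu$ converges locally uniformly on $Y$ to a function $u$. The mean of $u$ on a level set of $R$ is $-\frac12\Lambda_2\Lambda_3(R^2-1)$.
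\end{prop}

\begin{proof}
We work with $\tilde g$, whose self-dual curvature is $\eps^2\bR_+$. Orthogonal frames of $\Omega_+$ are normalized like K\"ahler forms, with length $\sqrt2$.

Let $\omega_1^\eps$ be the eigenvector $\omega$, so normalized. By \eqref{eq:omega}, its first three covariant derivatives are $O(\eps^2)$ on compact subsets of $Y$. So it converges to a parallel form $\omega_1$, which we complete to a parallel oriented frame $(\omega_1,\omega_2,\omega_3)$. Projecting $\omega_2,\omega_3$ to the self-dual forms of $\tilde g$ and applying Gram--Schmidt gives, near $\Sigma$, a frame $(\omega_i^\eps)$ converging to $(\omega_i)$.

The connection forms of this frame are defined by $\nabla\omega_1^\eps=A_3\otimes\omega_2^\eps-A_2\otimes\omega_3^\eps$ and its cyclic permutations. They tend to $0$, and they satisfy the structure equations
\begin{equation}\label{eq:structure}
dA_i+A_j\wedge A_k=-\eps^2\,\bR_+\omega_i^\eps,\qquad(i,j,k)\text{ cyclic}.
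\end{equation}
Since $A_2$ and $A_3$ are the components of $\nabla\omega_1^\eps$, the forms $\eps^{-2}A_2$ and $\eps^{-2}A_3$ converge in $C^1$ to limits $b_2$ and $b_3$. The matrix of $\bR_+$ on the span of $\omega_2^\eps,\omega_3^\eps$ converges to a constant matrix $S$, with eigenvalues $\Lambda_2,\Lambda_3$. Dividing \eqref{eq:structure} by $\eps^2$ gives
\[ db_i=-S_{i2}\,\omega_2-S_{i3}\,\omega_3\qquad(i=2,3). \]

As $S$ is invertible, $\omega_2$ and $\omega_3$ are exact near $\Sigma$. They therefore restrict to zero on $\Sigma$, and $\omega_1$ restricts to a nonzero multiple of the area form. It follows that $b_2$ and $b_3$ are closed on the sphere $\Sigma$, hence exact there. Integrating \eqref{eq:structure} for $i=1$ now gives
\begin{equation}\label{eq:mean}
\int_\Sigma\eps^{-2}\mu\,\omega_1^\eps=-\eps^{-4}\int_\Sigma A_2\wedge A_3\longrightarrow-\int_\Sigma b_2\wedge b_3=0.
\end{equation}

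By \eqref{eq:omega}, $|d(\eps^{-2}\mu)|_{\tilde g}\leq CR$. With \eqref{eq:mean}, this bounds $\eps^{-2}\mu$ on $\Sigma$, and then gives $|\eps^{-2}\mu|\leq CR^2$ on $U$. So $\eps^{-2}\mu$ has a limit $u$, and by \eqref{eq:Deltamu} and \eqref{eq:mean},
\[ \Delta_{g_Y}u=4\Lambda_2\Lambda_3,\qquad\int_\Sigma u=0. \]
Let $\bar u$ be the $SU_2$-average of $u$. By \eqref{eq:radial}, the function $\bar u+\frac12\Lambda_2\Lambda_3(R^2-1)$ is harmonic. It is radial, so it is constant by the maximum principle, and it vanishes on $\Sigma$.
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}

Let $h\neq0$ be an $L^2$ solution of $P_gh=\lambda h$, where $\lambda=\lambda_\eps\to0$. Its trace is an $L^2$ solution of $(\frac12\Delta+3-\lambda)\tr h=0$ on a complete manifold, so it vanishes. Put $a=d^*h$. By \eqref{eq:P},
\begin{equation}\label{eq:system}
d_-a=(\bR_++\lambda)h.
\end{equation}

We first dispose of the conformal infinity. For a compactly supported function $\chi$,
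\[ \int\chi^2\langle(\bR_++\lambda)h,h\rangle=\int\langle a,d^*(\chi^2h)\rangle\geq-\int|d\chi|^2|h|^2 . \]
If $\chi$ vanishes on $K$, then (A) gives $\frac14\int\chi^2|h|^2\leq\int|d\chi|^2|h|^2$. By completeness, this remains true when $\chi=1$ near infinity. For a fixed compact neighbourhood $K'$ of $K$, we deduce
\begin{equation}\label{eq:infinity}
\|h\|_{L^2(M\setminus K')}\leq C\sup_{K'\setminus K}|h|.
\end{equation}
(This is the only use of the orientation away from $p_0$. If $M_0$ is not orientable, one argues here on the orientation cover.) In particular $h$ does not vanish identically on $K'$, and we normalize it by
\begin{equation}\label{eq:norm}
\max_{K'}r^{7/2}|h|=1.
\end{equation}

The interior estimates bound $a$ and $\nabla a$ near $\partial U$. By Proposition \ref{prop:grad}, $|\nabla\bR_+|\,|h|\leq Cr^{-5/2}$ on $U$. So Lemma \ref{lem:max} applies to $a$ and gives $|a|\leq Cr^{-1/2}$. The interior estimates for \eqref{eq:oneform} then give $|\nabla a|\leq Cr^{-3/2}$. In view of \eqref{eq:system}, we have on $U$
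\begin{equation}\label{eq:a}
|a|\leq Cr^{-1/2},\qquad|(\bR_++\lambda)h|\leq Cr^{-3/2}.
\end{equation}

Let $\tilde h$ be the positive constant multiple of $h$ such that $|\tilde h|_{\tilde g}=\eps^{7/2}|h|_g$. Then $|\tilde h|_{\tilde g}\leq R^{-7/2}$ on $U$.

\begin{lemm}\label{lem:conc}
Along a subsequence, $|\tilde h|_{\tilde g}$ converges locally uniformly on $Y$ to $\kappa R^{-4}$, for some $\kappa>0$.
\end{lemm}

\begin{proof}
By the interior estimates, $\tilde h$ converges to a tensor $o$ on $Y$ with $|o|\leq R^{-7/2}$, so $o\in L^2$. By \eqref{eq:a}, $|d^*\tilde h|_{\tilde g}\leq C\eps^4$, so $d^*o=0$. The components of $o$ in a parallel frame of $\Omega_+$ are thus closed anti-self-dual $L^2$ forms, hence multiples of $\Omega$. Therefore $|o|=\kappa R^{-4}$.

To see that $\kappa>0$, it suffices to show that a point $x_\eps$ realizing the maximum \eqref{eq:norm} stays in a compact subset of $Y$. Otherwise, one of the following two cases occurs along a subsequence.

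\emph{The neck: $r(x_\eps)\to0$ and $r(x_\eps)/\eps\to\infty$.} After rescaling by $r(x_\eps)$, the metrics converge to the flat cone, by (B). A multiple of $h$ converges to a nonzero tensor on $\RR^4\setminus\{0\}$, whose components are harmonic and $O(r^{-7/2})$ both at $0$ and at infinity. This is impossible, since only integer powers of $r$ occur in the expansion in spherical harmonics.

\emph{The orbifold: $r(x_\eps)$ is bounded below.} By \eqref{eq:infinity} and \eqref{eq:norm}, $h$ converges on $M_0\setminus\{p_0\}$ to a nonzero solution of $P_{g_0}\bar h=0$ which is $L^2$ near infinity. Near $p_0$ we have $\bar h=O(r^{-7/2})$ and, by \eqref{eq:a}, $d^*\bar h=O(r^{-1/2})$. In particular $\bar h$ is integrable in the orbifold chart.

Let $k$ be a smooth, trace-free, $\pm1$-invariant test tensor in this chart. Then $d^*k$ is an invariant tensor of odd order, so $d^*k=O(r)$. Integrating \eqref{eq:P} by parts twice gives
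\[ \Big|\int_{r\geq\rho}\langle\bar h,P_{g_0}k\rangle\Big|\leq C\int_{r=\rho}\big(|\bar h|\,|d^*k|+|d^*\bar h|\,|k|\big)=O(\rho^{1/2}). \]
So $P_{g_0}\bar h=0$ holds across $p_0$ in the sense of distributions, and $\bar h$ is smooth there. This contradicts the non-degeneracy of $g_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:2} and \ref{th:1}]
Pair \eqref{eq:system} with $h$ on $U$. By \eqref{eq:norm} and \eqref{eq:a},
\[ \int_U\langle(\bR_++\lambda)h,h\rangle=\int_U|a|^2+O\Big(\int_{\partial U}|a|\,|h|\Big)=O(1). \]
The eigenvalues $\mu_2+\lambda$ and $\mu_3+\lambda$ are bounded away from $0$. Decomposing $h$ along the eigenspaces of $\bR_+$ therefore gives
\[ \big|\langle(\bR_++\lambda)h,h\rangle-(\mu+\lambda)|h|^2\big|\leq C|(\bR_++\lambda)h|^2\leq Cr^{-3}, \]
and the integral of $r^{-3}$ over $U$ is bounded. Hence $\int_U(\mu+\lambda)|h|^2=O(1)$. In terms of $\tilde g$, this reads
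\[ \int_{R\leq\delta/\eps}\big(\eps^{-2}\mu+\eps^{-2}\lambda\big)\,|\tilde h|_{\tilde g}^2\,d\mathrm{vol}_{\tilde g}=O(\eps). \]

We have $|\tilde h|^2\leq R^{-7}$ and $|\eps^{-2}\mu|\,|\tilde h|^2\leq CR^{-5}$, and both bounds are integrable on $Y$. By dominated convergence, Lemma \ref{lem:conc} and Proposition \ref{prop:mu},
\[ \eps^{-2}\lambda\longrightarrow-\frac{\int_Yu\,R^{-8}}{\int_YR^{-8}}
=\frac{\Lambda_2\Lambda_3}2\cdot\frac{\int_1^\infty(R^2-1)R^{-5}\,dR}{\int_1^\infty R^{-5}\,dR}=\frac{\Lambda_2\Lambda_3}2 . \]
The limit does not depend on the subsequence, which proves Theorem \ref{th:2}. As it is not zero, $P_{g_t}$ cannot have an $L^2$ kernel along a sequence $t\to0$. This proves Theorem \ref{th:1}.
\end{proof}

\begin{rema*}
We end with a comparison with \cite{Biq17}, in its arXiv version; nothing above depends on it. The $L^2$ kernel of $P_{g_Y}$ is spanned by the tensors $\Omega\otimes\omega_i$, which are killed by $d^*$. In \eqref{eq:P}, the term $d_-d^*$ contributes $\|d^*h\|^2$ to the quadratic form, and its first variation vanishes at these tensors. So the first order term of $P$ on this kernel is $-\bR_+^{g_0}(p_0)$, with eigenvalues $0,-\Lambda_2,-\Lambda_3$. The zero eigenvalue corresponds to changing the size of the bubble.

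Proposition 3 of \cite{Biq17} gives instead the invertible matrix $\bR_+^{g_0}(p_0)-\Lambda$. Apart from a sign, the difference appears to come from keeping only the trace-free part of the Ricci tensor: the variation of $\frac14\Scal\cdot g$ cancels the term $-\Lambda$. Theorem \ref{th:2} shows that the non-degeneracy statement holds nevertheless, with a distance from $0$ to the $L^2$ eigenvalues of at least a constant times $t$.
\end{rema*}

\end{document}
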